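\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\newcommand{\sE}{{\mathcal E}}
\newcommand{\sG}{{\mathcal G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\Nef}{{\rm Nef}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\NE}{\overline{\rm NE}}

\title[Finitely many $(-1)$-curves]{On rational surfaces with finitely many $(-1)$-curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

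\begin{document}

\begin{abstract}
We show that a smooth complex projective rational surface with finitely many $(-1)$-curves has finitely many $(-2)$-curves, and that its automorphism group acts on the N\'eron-Severi lattice through a finite group, provided that the Picard number is at most $12$. This bound is optimal: both conclusions fail for anticanonical rational surfaces of every Picard number $\ge 13$. The first example has a smooth anticanonical curve and exactly three $(-1)$-curves. The proofs rest on the connectedness of the disjointness graph of $(-1)$-curves and on an elliptic fibration of Mordell-Weil rank one.
\end{abstract}

\maketitle

\section{Introduction}\label{sect1}

Ever since Nagata \cite{Na60} proved that the blow-up of $\P^2$ at nine very general points has infinitely many $(-1)$-curves, it has been a basic problem to decide which rational surfaces have only finitely many curves of negative self-intersection. In this paper, we determine exactly for which Picard numbers the finiteness of the $(-1)$-curves controls the $(-2)$-curves and the automorphisms and, for anticanonical surfaces, the whole cone of curves (Theorems \ref{main12}, \ref{main13}, \ref{main14}).

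\medskip

Throughout, a {\it surface} is a smooth complex projective surface, and a {\it curve} on it is reduced and irreducible. A curve $C$ is {\it negative} if $C^2<0$, and it is a {\it $(-n)$-curve} if $C\simeq\P^1$ and $C^2=-n$. For a surface $X$, we write $\NS(X)$ for the N\'eron-Severi lattice and $\rho(X)$ for its rank. The nef cone $\Nef(X)$ and the closed cone of curves $\NE(X)$ are mutually dual cones in $\NS(X)_\R$. We set
$$\Aut(X)^*:={\rm Im}\,(\Aut(X)\to{\rm O}(\NS(X))).$$
We call $X$ {\it anticanonical} if $|-K_X|\neq\emptyset$.

\medskip

Let us recall what is known for a rational surface $X$. If $-K_X$ is big, then the Cox ring of $X$ is finitely generated \cite{TVV11}, so there are finitely many negative curves. The $(-1)$-curves on a relatively minimal rational elliptic surface with a section are the sections, and Miranda and Persson \cite{MP86} classified the cases where they are finite in number. Lahyane \cite{La04} characterized the rational surfaces with $K_X^2=0$ and finitely many $(-1)$-curves. When $-K_X$ has Iitaka dimension one, Artebani and Laface \cite{AL11} proved that the Cox ring is finitely generated if and only if there are finitely many $(-1)$-curves. In all these cases, the finiteness of the $(-1)$-curves forces that of all negative curves.

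For arbitrary anticanonical rational surfaces, the closest earlier result is the criterion of Lahyane and Harbourne \cite{LH05}: the monoid of effective classes is finitely generated if and only if $X$ has finitely many $(-1)$-curves {\it and} finitely many $(-2)$-curves. This leaves the following question, which to our knowledge has remained open.

\begin{question}\label{quest}
Does a rational surface with finitely many $(-1)$-curves have finitely many $(-2)$-curves? Is this true at least for anticanonical rational surfaces?
\end{question}

Our aim is to answer Question \ref{quest} in every Picard number. Let $\sE(X)$ be the set of $(-1)$-curves on $X$. We make $\sE(X)$ into a graph by calling two $(-1)$-curves {\it neighbors} if they are disjoint. Both the positive and the negative part of our answer use the following observation:

\begin{theorem}\label{main11}
Let $X$ be a rational surface with $\rho(X)\ge4$. Then the graph $\sE(X)$ is connected.
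\end{theorem}

Theorem \ref{main11} is a simple instance of the method of varying an ample class which underlies the Sarkisov program (see \cite{HM13}, and \cite{LZ20} for surfaces), and it may well be known to experts. We include a short proof in Section \ref{sect2}.

\medskip

The positive part of the answer needs no assumption on $-K_X$:

\begin{theorem}\label{main12}
Let $X$ be a rational surface such that $\rho(X)\le12$ and $\sE(X)$ is finite. Then:
\begin{enumerate}
\item $X$ has finitely many $(-2)$-curves.
\item $\Aut(X)^*$ is a finite group.
\item If $-K_X$ is pseudo-effective, then $X$ has finitely many negative curves and $\NE(X)$ is rational polyhedral.
\end{enumerate}
\end{theorem}

We prove Theorem \ref{main12} in Section \ref{sect3}. The bound $12$ arises as follows. A rational surface of Picard number $10$ with infinitely many $(-1)$-curves has infinitely many triples of pairwise disjoint ones (Proposition \ref{prop31}), and such a triple cannot be destroyed by blowing up two points. It turns out that three points can be enough:

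\begin{theorem}\label{main13}
Let $S\to\P^1$ be the relatively minimal elliptic surface defined by
$$y^2=x^3+tx^2+t^6,$$
and let $D=\{y^2=x^3+1\}$ be its fiber over $t=\infty$. Let $X$ be the blow-up of $S$ at the origin of $D$ and at the two points $(0,\pm1)\in D$. Then $X$ is a rational surface with $\rho(X)=13$, the strict transform of $D$ is a smooth anticanonical curve, and:
\begin{enumerate}
\item $X$ has exactly three $(-1)$-curves, namely the exceptional curves of $X\to S$.
\item $X$ has infinitely many $(-2)$-curves and $\Aut(X)^*$ is infinite.
\end{enumerate}
\end{theorem}

Every section of $S$ passes through one of the three points, so (2) is easy. The content of the theorem is that the blow-up creates no further $(-1)$-curve. After describing $S$ in Section \ref{sect4}, we prove this in Section \ref{sect5}, where Theorem \ref{main11} reduces it to a count on three surfaces of Picard number $10$. In Section \ref{sect6}, we blow up another fiber of the same surface $S$ and obtain:

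\begin{theorem}\label{main14}
For each $\rho\ge14$, there is an anticanonical rational surface $X$ with $\rho(X)=\rho$ such that $\sE(X)$ is finite, $X$ has infinitely many $(-2)$-curves and $\Aut(X)^*$ is infinite.
\end{theorem}

Since each negative curve spans an extremal ray of $\NE(X)$, Theorems \ref{main12}, \ref{main13} and \ref{main14} give:

\begin{corollary}\label{cor}
For a positive integer $\rho$, the following four statements are equivalent:
\begin{enumerate}
\item $\rho\le12$;
\item every rational surface of Picard number $\rho$ with finitely many $(-1)$-curves has finitely many $(-2)$-curves;
\item every rational surface $X$ of Picard number $\rho$ with finitely many $(-1)$-curves has finite $\Aut(X)^*$;
\item every anticanonical rational surface $X$ of Picard number $\rho$ with finitely many $(-1)$-curves has polyhedral $\NE(X)$.
\end{enumerate}
\end{corollary}

In particular, the condition on $(-2)$-curves in the criterion of \cite{LH05} is redundant precisely in Picard numbers $\le12$.

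\begin{remark}
Our examples are rational counterparts of the K3 surfaces whose automorphism group is infinite and preserves a genus one fibration, studied in \cite{Ni81}, \cite{BM22} and \cite{Yu25}. We do not use these results in the proofs.
\end{remark}

\begin{question}
\begin{enumerate}
\item Is there a rational surface with exactly two $(-1)$-curves and infinitely many $(-2)$-curves? There is none with exactly one $(-1)$-curve (Remark \ref{rem31}).
\item Can a rational surface with finitely many $(-1)$-curves have an automorphism of positive entropy?
\end{enumerate}
\end{question}

\section{Basic facts on $(-1)$-curves and Proof of Theorem \ref{main11}}\label{sect2}

Let $X$ be a rational surface. By adjunction, a negative curve $C$ is a $(-1)$-curve if $K_X\cdot C<0$ and a $(-2)$-curve if $K_X\cdot C=0$. A negative curve is determined by the ray of its class. By the Hodge index theorem, only finitely many $(-1)$-curves have degree below a given bound with respect to a fixed ample class.

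For $E\in\sE(X)$, we denote by $X\to X/E$ the contraction of $E$. As it is an isomorphism away from $E$, we have:

\begin{lemma}\label{lem21}
The neighbors of $E$ in $\sE(X)$ are the strict transforms of those $(-1)$-curves on $X/E$ which do not pass through the image of $E$.
\end{lemma}

We use the cone theorem in the following form \cite[Theorems 1.24 and 1.28]{KM98}: if $\rho(X)\ge3$, then $\sE(X)\ne\emptyset$ and
$$\NE(X)=\NE(X)_{K_X\ge0}+\sum_{E\in\sE(X)}\R_{\ge0}[E].$$
Consequently, for a nef class $A$ and a real number $t\ge0$,
\begin{equation}\label{cone}
A+tK_X\text{ is nef}\iff A\cdot E\ge t\text{ for all }E\in\sE(X).
\end{equation}

The next lemma is well known (cf. \cite{La04}).

\begin{lemma}\label{lem22}
If $\rho(X)\le10$ and $\sE(X)$ is infinite, then $\rho(X)=10$ and $-K_X$ is nef and effective.
\end{lemma}

\begin{proof}
Since $K_X^2=10-\rho(X)\ge0$, the Riemann-Roch formula shows that $-K_X$ is effective. Let $-K_X=M+N$ be the Zariski decomposition, with nef part $M$. Then $M^2=K_X^2-N^2$. So $-K_X$ is big unless $K_X^2=0$ and $N=0$. If $-K_X$ is big, write $-K_X\equiv A+B$ with $\Q$-divisors $A$ ample and $B$ effective. Every $(-1)$-curve $E$ which is not a component of $B$ satisfies $A\cdot E\le1$. Hence $\sE(X)$ is finite in this case.
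\end{proof}

\noindent
{\it Proof of Theorem \ref{main11}.} For an ample class $A\in\NS(X)_\R$ and $E\in\sE(X)$, set
$$t(A):=\min_{C\in\sE(X)}A\cdot C,\qquad U_E:=\{A\text{ ample}\,|\,A\cdot E=t(A)\}.$$
The function $t$ is bounded on each compact subset of the ample cone, so such a subset meets only finitely many $U_E$. Thus the sets $U_E$ form a locally finite closed covering of the ample cone.

Each $U_E$ has nonempty interior. Indeed, let $\pi:X\to X/E$ be the contraction and let $H$ be ample on $X/E$. For small $\epsilon>0$, the class $A=\pi^*H-\epsilon E$ is ample and
$$A+\epsilon K_X=\pi^*(H+\epsilon K_{X/E})$$
is the pullback of an ample class. So $A\cdot E=\epsilon<A\cdot C$ for all other $C\in\sE(X)$. By the local finiteness, $U_E$ contains a neighborhood of $A$.

Let $E\ne E'$ be $(-1)$-curves which are not neighbors, and let $A\in U_E\cap U_{E'}$. By \eqref{cone}, the class $A+t(A)K_X$ is nef. It is orthogonal to $E+E'$, and $(E+E')^2\ge0$. By the Hodge index theorem, it is a multiple of $E+E'$. Therefore
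$$U_E\cap U_{E'}\subset\R K_X+\R(E+E').$$
Let $V$ be the complement, in the ample cone, of the countably many subspaces $\R K_X+\R(E+E')$. They have codimension $\ge2$, as $\rho(X)\ge4$. Hence $V$ is dense, and any two points of $V$ are joined in $V$ by a broken line through a very general third point. So $V$ is connected and meets every $U_E$.

If $\sE(X)$ were the disjoint union of two nonempty subsets with no edge between them, then the two corresponding unions of the sets $U_E\cap V$ would divide $V$ into two disjoint nonempty closed subsets. This is impossible, and Theorem \ref{main11} is proved. \qed

\section{Proof of Theorem \ref{main12}}\label{sect3}

We begin with surfaces of Picard number $10$. The following proposition is the source of the bound in Theorem \ref{main12}.

\begin{proposition}\label{prop31}
Let $T$ be a rational surface such that $\rho(T)=10$ and $\sE(T)$ is infinite. Then, for every finite subset $\Sigma\subset\sE(T)$, there are three pairwise disjoint curves in $\sE(T)\setminus\Sigma$.
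\end{proposition}

\begin{proof}
Set $K:=K_T$. By Lemma \ref{lem22}, $-K$ is nef and effective. So every negative curve is a $(-1)$-curve or a $(-2)$-curve. The lattice $K^\perp$ is negative semi-definite with radical $\Z K$. We call $e\in\NS(T)$ {\it exceptional} if $e^2=K\cdot e=-1$. We first recall a standard criterion (cf. \cite{LH05}).

\begin{claim}\label{claim31}
An exceptional class $e$ such that $e\cdot R\ge0$ for all $(-2)$-curves $R$ is the class of a $(-1)$-curve.
\end{claim}

\begin{proof}
The class $K-e$ is not effective, since it is negative on $-K$. So $e$ is effective by the Riemann-Roch formula. As $e^2<0$, we can write $e=C+Z$, where $C$ is a negative curve with $e\cdot C<0$ and $Z$ is effective or zero. By the assumption, $C$ is a $(-1)$-curve. Then $K\cdot Z=0$, so each component of $Z$ lies in $K^\perp$. Such a component is a $(-2)$-curve or has class a positive multiple of $-K$. Hence $e\cdot Z\ge0$. On the other hand, $(e-Z)^2=-1$ gives $2e\cdot Z=Z^2\le0$. Thus $Z^2=e\cdot Z=0$. The first equality shows that $Z$ is a multiple of $K$, and the second then shows that $Z=0$.
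\end{proof}

Let $\Lambda:=K^\perp/\Z K$, with the positive definite form $(z,z'):=-z\cdot z'$. This is the root lattice $E_8$. Let $\Phi$ be its set of roots. For an exceptional class $e$ and $\beta\in\Lambda$, there is a unique exceptional class $e[\beta]$ such that $e[\beta]-e$ maps to $\beta$. We have
\begin{equation}\label{shift}
e[\beta]\cdot e[\beta']=\tfrac12(\beta-\beta',\beta-\beta')-1,\qquad e[\beta]\cdot R=e\cdot R-(\beta,\bar R),
\end{equation}
where $R$ is a $(-2)$-curve and $\bar R\in\Phi$ is its image. Distinct $(-2)$-curves have nonnegative intersection number, and hence distinct images. So there are only finitely many of them.

Let $C_1,C_2,\dots$ be distinct $(-1)$-curves, and let $x_i\in\Lambda$ be the image of $C_i-C_1$. We pass to a subsequence, take its first term as the new $C_1$, and may thus assume that for each $r\in\Phi$ the sequence $(x_i,r)$ either is identically zero or tends to $\pm\infty$. Let $\Phi_0$ be the set of roots of the first kind. For $x:=x_i$ with a fixed large $i$, we have $x\ne0$ and $\Phi_0=\Phi\cap x^\perp$.

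Let $\mathcal R$ be the set of $(-2)$-curves $R$ with $\bar R\in\Phi_0$ and $C_1\cdot R=0$. The sublattice $\langle K,C_1\rangle^\perp$ maps isomorphically onto $\Lambda$, and an ample class is positive on all members of $\mathcal R$. So there is $h\in\Lambda_\R$ with $(h,\bar R)<0$ for all $R\in\mathcal R$. We take the positive roots defined by a general vector close to $x+\epsilon h$, with $\epsilon>0$ small. Then $x$ is dominant, and $-\bar R$ is a positive root for every $R\in\mathcal R$.

Choose a simple root $\alpha$ with $(x,\alpha)>0$. Let $\theta$ be the highest root. Recall that $\theta$ is orthogonal to all simple roots but one, say $\alpha_1$, that $(\theta,\alpha_1)=1$, and that all coefficients of $\theta$ with respect to the simple roots of $E_8$ are at least $2$. Let $\alpha_1,\dots,\alpha_k=\alpha$ be the path from $\alpha_1$ to $\alpha$ in the Dynkin diagram, and set
$$\beta_1:=\theta,\qquad\beta_2:=\theta-(\alpha_1+\dots+\alpha_k).$$
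Then $\beta_1$, $\beta_2$ and $\beta_1-\beta_2$ are roots. Let $\beta\in\{\beta_1,\beta_2\}$. All coefficients of $\beta$ are positive, so $(x,\beta)>0$ and $\beta\notin\Phi_0$. Moreover, $(\beta,\alpha')\ge0$ for every simple root $\alpha'\ne\alpha$. For $\beta_2$, this number is $0$ if $\alpha'$ is on the path, and it is $0$ or $1$ otherwise.

We show that $C_i[\beta]\cdot R\ge0$ for all $(-2)$-curves $R$ when $i$ is large, using \eqref{shift}.
\begin{itemize}
\item If $\bar R\notin\Phi_0$, then the nonnegative integers $C_i\cdot R=C_1\cdot R-(x_i,\bar R)$ tend to $+\infty$.
\item If $\bar R\in\Phi_0$ and $R\notin\mathcal R$, then $C_i\cdot R=C_1\cdot R\ge1$, while $(\beta,\bar R)\le1$ because $\beta\ne\bar R$.
\item If $R\in\mathcal R$, then $-\bar R$ is a positive root orthogonal to $x$, and hence a sum of simple roots other than $\alpha$. So $(\beta,\bar R)\le0$.
\end{itemize}
By Claim \ref{claim31}, the classes $C_i$, $C_i[\beta_1]$ and $C_i[\beta_2]$ are $(-1)$-curves for large $i$. They are pairwise disjoint by \eqref{shift}. Each of the three sequences consists of distinct classes, so it eventually leaves $\Sigma$.
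\end{proof}

\begin{proposition}\label{prop32}
Let $X$ be a rational surface such that $\rho(X)\le12$ and $\sE(X)$ is finite. Then $\sE(X/E)$ is finite for every $E\in\sE(X)$.
\end{proposition}

\begin{proof}
Set $Y:=X/E$ and let $p\in Y$ be the image of $E$. By Lemma \ref{lem21}, the set $\Sigma$ of $(-1)$-curves on $Y$ not passing through $p$ is finite. Suppose that $\sE(Y)$ is infinite. No two curves in $\sE(Y)\setminus\Sigma$ are disjoint. Hence $\rho(Y)=11$ by Lemma \ref{lem22} and Proposition \ref{prop31}.

By Theorem \ref{main11}, every curve in $\sE(Y)\setminus\Sigma$ has a neighbor, and this neighbor must belong to $\Sigma$. So some $E'\in\Sigma$ has infinitely many neighbors. Then $T:=Y/E'$ has Picard number $10$ and infinitely many $(-1)$-curves. By Lemma \ref{lem21}, all but finitely many of them pass through the image of $p$ or through the image of $E'$. Among any three such curves, two have a common point. This contradicts Proposition \ref{prop31}.
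\end{proof}

The last step holds in any Picard number. It is an application of the minimal model program with scaling.

\begin{proposition}\label{prop33}
Let $X$ be a rational surface. Assume that $\sE(Y)$ is finite for $Y=X$ and for every surface $Y$ obtained from $X$ by successive contractions of $(-1)$-curves. Then the conclusions (1), (2), (3) of Theorem \ref{main12} hold for $X$.
\end{proposition}

\begin{proof}
By the assumption, there are only finitely many sequences of contractions $\pi:X\to Y$, where we include the identity. Let $\sG(X)\subset\NS(X)$ be the finite set consisting of
\begin{itemize}
\item the class $-K_X$,
\item the classes of the curves contracted by some $\pi$, and
\item the classes $\pi^*H$, where $\rho(Y)\le2$ and $H$ is the primitive generator of an extremal ray of $\Nef(Y)$.
\end{itemize}
In the last item, $Y$ is $\P^2$ or a Hirzebruch surface. Let $\Pi(X)$ be the convex cone generated by $\sG(X)$. We show that
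\begin{equation}\label{incl}
\Nef(X)\subset\Pi(X)
\end{equation}
by induction on $\rho(X)$. This is clear if $\rho(X)\le2$. Otherwise, let $A$ be nef and choose $E\in\sE(X)$ for which $t:=A\cdot E$ is minimal. By \eqref{cone}, we have $A+tK_X=\pi^*A'$, where $\pi:X\to X/E$ is the contraction and $A'$ is nef. By induction, $A'\in\Pi(X/E)$. Since $\pi^*(-K_{X/E})=-K_X+E$, we have $\pi^*\Pi(X/E)\subset\Pi(X)$. Hence $A=\pi^*A'+t(-K_X)\in\Pi(X)$.

\medskip

Let $R$ be a negative curve with $K_X\cdot R\le0$ whose class is not in $\sG(X)$. Then $R$ is nonnegative on $\Pi(X)$. The classes $A-(A\cdot R/R^2)R$, with $A$ ample, are nef and fill an open subset of the hyperplane $R^\perp$. By \eqref{incl}, $R^\perp\cap\Pi(X)$ is therefore a facet of the polyhedral cone $\Pi(X)$. This facet determines $R$. So only finitely many negative curves satisfy $K_X\cdot R\le0$, which proves (1).

The group $\Aut(X)$ permutes the finite set $\sG(X)$, and this set spans $\NS(X)_\R$ by \eqref{incl}. This proves (2).

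Assume that $-K_X$ is pseudo-effective. A curve $R$ with $K_X\cdot R>0$ is a component of the negative part of the Zariski decomposition of $-K_X$. So $X$ has finitely many negative curves. Moreover, all classes in $\Pi(X)$ are pseudo-effective, and a pseudo-effective class which is nonnegative on the negative curves is nef. Hence
$$\Nef(X)=\{A\in\Pi(X)\,|\,A\cdot R\ge0\text{ for all negative curves }R\}.$$
This cone is rational polyhedral, and so is its dual $\NE(X)$. This proves (3).
\end{proof}

\noindent
{\it Proof of Theorem \ref{main12}.} Applying Proposition \ref{prop32} repeatedly, we see that $X$ satisfies the assumption of Proposition \ref{prop33}. \qed

\begin{remark}\label{rem31}
Let $X$ be a rational surface of any Picard number with $\sE(X)=\{E\}$. All $(-1)$-curves on $X/E$ pass through one point. By Theorem \ref{main11}, there is then only one of them if $\rho(X/E)\ge4$. By induction and Lemma \ref{lem22}, Proposition \ref{prop33} applies to $X$.
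\end{remark}

\section{A rational elliptic surface of Mordell-Weil rank one}\label{sect4}

Let $S\to\P^1$ be the elliptic surface in Theorem \ref{main13}. It is rational, $\rho(S)=10$, and $-K_S$ is the class $F$ of a fiber. In particular, the $(-1)$-curves on $S$ are exactly the sections.

The discriminant of $x^3+tx^2+t^6$ is $-t^9(4+27t^3)$. The fiber over $t=0$ is of type ${\rm I}_3^*$, and the other singular fibers are three fibers of type ${\rm I}_1$. Near $t=\infty$, in the coordinates $(x/t^2,y/t^3)$, the equation is $y^2=x^3+t^{-1}x^2+1$. This gives the smooth fiber $D$. We write the fiber over $t=0$ as
$$\Theta_0+\Theta_1+\Theta_2+\Theta_3+2(R_1+R_2+R_3+R_4).$$
Here $R_1,R_2,R_3,R_4$ form a chain, $\Theta_0$ and $\Theta_2$ meet $R_1$, and $\Theta_1$ and $\Theta_3$ meet $R_4$. The zero section $O$ meets $\Theta_0$. The component group is $\Z/4\Z$, generated by $\Theta_1$ or by $\Theta_3$.

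By Oguiso and Shioda \cite{OS91}, the Mordell-Weil group of a rational elliptic surface whose only reducible fiber is of type ${\rm I}_3^*$ is infinite cyclic, with a generator of height $1/4$. By Shioda's formula \cite{Sh90}, the height of a section $Q$ meeting $\Theta_i$ is
\begin{equation}\label{height}
2+2\,Q\cdot O-c_i,\qquad(c_0,c_1,c_2,c_3)=(0,\tfrac74,1,\tfrac74).
\end{equation}
Let $P:=(0,t^3)$, and let $P_n$ be the section $nP$, so that $P_0=O$. The duplication formula gives
$$P_2=(-t,-t^3),\qquad x(P_4)=t+\frac1{4t^2}.$$
The section $P_2$ is disjoint from $O$, so its height is at most $2$. Hence the height of $P$ is at most $1/2$, and $P$ is a generator. By \eqref{height}, it meets $\Theta_1$ or $\Theta_3$. We choose the labels so that $P_n$ meets $\Theta_n$, where the index of $\Theta$ is read modulo $4$. Thus
$$\sE(S)=\{P_n\,|\,n\in\Z\}.$$
The translations and the inversion are automorphisms of $S$ which preserve each fiber, and they induce all the maps $n\mapsto\pm n+k$ on the indices. Since $P_n$ has height $n^2/4$, the formula \eqref{height} gives
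\begin{equation}\label{inter}
P_m\cdot P_n=0\ \text{ if }|m-n|=1,2,\qquad P_m\cdot P_n=1\ \text{ if }|m-n|=3,4.
\end{equation}

\begin{lemma}\label{lem41}
\begin{enumerate}
\item The point $p_n:=P_n\cap D$ depends only on $n$ modulo $3$. The points $p_0$, $p_1$, $p_2$ are the three points in Theorem \ref{main13}.
\item The point $q_n:=P_n\cap\Theta_n$ depends only on $n$ modulo $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The section $P$ meets $D$ at $(0,1)$, which is a point of order $3$. This proves (1). As $x(P_4)$ has a pole at $t=0$, the sections $P_4$ and $P_0$ meet over $t=0$. Translating by $P_n$, we obtain (2).
\end{proof}

\section{Proof of Theorem \ref{main13}}\label{sect5}

Let $S_1$ be the blow-up of $S$ at $p_1$, let $S_2$ be the blow-up at $p_1$ and $p_2$, and let $X$ be the blow-up at $p_0$, $p_1$ and $p_2$. Let $E_j$ be the exceptional curve over $p_j$. In this section, we denote a curve and its birational transforms by the same letter.

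On each of these three surfaces, the curves $\Theta_i$ and $R_k$ are $(-2)$-curves. If $p_n$ has been blown up, then $P_n$ is a $(-2)$-curve, it meets the exceptional curve over $p_n$, and $P_n\cdot P_{n\pm3}=0$. Otherwise $P_n$ is a $(-1)$-curve. The remaining intersection numbers in \eqref{inter} do not change.

We shall also use the surface $Z:=S_2/P_0$ of Picard number $11$. The $(-2)$-curves $\Theta_0$, $P_4$ and $P_{-4}$ on $S_2$ meet $P_0$ transversally at one point, so they become $(-1)$-curves on $Z$. We set
$$T_1:=Z/E_2=S_1/P_0,\qquad T_2:=Z/P_4,\qquad T_3:=Z/\Theta_0.$$
These surfaces have Picard number $10$.

\begin{lemma}\label{lem51}
We have
$$\sE(T_1)=\{E_1,P_{-1},P_2,P_4,\Theta_0\},\qquad\sE(T_2)=\{E_2\},\qquad\sE(T_3)=\{E_1,E_2,R_1\}.$$
\end{lemma}

\begin{proof}
By the intersection numbers above, all the listed curves are $(-1)$-curves. So it suffices to show that there are at most five, one and three $(-1)$-curves respectively.

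Let $T$ be one of the three surfaces and set $\Lambda:=K_T^\perp/\Z K_T$, a definite lattice of rank $8$. Suppose that some $(-2)$-curves on $T$ form an affine Dynkin diagram, and let $G$ be their sum with the usual multiplicities. Then $G^2=G\cdot K_T=0$, so $G$ is a multiple of $K_T$. Hence $G\cdot C$ is the same for all $C\in\sE(T)$. Note also that, for distinct $C,C'\in\sE(T)$,
\begin{equation}\label{diff}
C-C'\in K_T^\perp,\qquad(C-C')^2\le-2.
\end{equation}
So, if a set of $(-2)$-curves spans $\Lambda_\Q$, then a $(-1)$-curve is determined by its intersection numbers with them.

\medskip

On $T_1$, the divisor
$$G_1=P_{-2}+2\Theta_2+3R_1+4R_2+5R_3+6R_4+4\Theta_1+2P_1+3\Theta_3$$
is a configuration of $(-2)$-curves of type $\tilde E_8$, and $G_1\cdot E_1=3$. A $(-1)$-curve is thus determined by nine nonnegative integers whose sum, with the weights $1,2,3,4,5,6,4,2,3$, is $3$. There are five such tuples: one of type $1+1+1$, two of type $1+2$ and two of type $3$.

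On $T_2$, the divisor
$$G_2=P_2+2\Theta_2+3R_1+4R_2+5R_3+6R_4+4\Theta_1+2P_1+3\Theta_3$$
is a configuration of $(-2)$-curves of type $\tilde E_8$, since all its components are disjoint from $P_0$ and $P_4$ on $S_2$. Now $G_2\cdot E_2=1$, and there is only one tuple.

On $T_3$, the divisors
$$G_3=3R_4+2(R_3+\Theta_1+\Theta_3)+R_2+P_1+P_{-1},\qquad G_3'=\Theta_2+P_2+P_{-2}$$
are disjoint configurations of $(-2)$-curves of types $\tilde E_6$ and $\tilde A_2$. Their components span $\Lambda_\Q$, and $G_3\cdot E_1=G_3'\cdot E_1=1$. So a $(-1)$-curve meets exactly one component of each, and that component has multiplicity one. Suppose that two distinct $(-1)$-curves $C$ and $C'$ meet the same component of $G_3$. Then the image of $C-C'$ in $\Lambda_\Q$ is zero or a minimal vector of the dual lattice of $A_2$. Thus $(C-C')^2$ is $0$ or $-2/3$, contrary to \eqref{diff}. Since $G_3$ has three components of multiplicity one, there are at most three $(-1)$-curves.
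\end{proof}

By Theorem \ref{main11}, a nonempty set of $(-1)$-curves which contains all neighbors of its members is the set of all $(-1)$-curves. Together with Lemma \ref{lem21}, this allows us to raise the Picard number one step at a time.

\begin{lemma}\label{lem52}
\begin{enumerate}
\item $\sE(Z)=\{E_1,E_2,\Theta_0,P_4,P_{-4}\}$.
\item $\sE(S_1)=\{E_1\}\cup\{P_n\,|\,n\not\equiv1\bmod3\}$.
\item $\sE(S_2)=\{E_1,E_2\}\cup\{P_n\,|\,n\equiv0\bmod3\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case the right hand side consists of $(-1)$-curves, and we check that it contains all their neighbors.

(1) We read off the neighbors of $E_2$, $P_4$ and $\Theta_0$ from Lemma \ref{lem51}. The curves $P_{-1}$ and $P_2$ meet $E_2$, so the neighbors of $E_2$ are among $E_1$, $P_4$, $\Theta_0$. The only neighbor of $P_4$ is $E_2$. The curve $R_1$ meets $\Theta_0$, so the neighbors of $\Theta_0$ are $E_1$ and $E_2$. The inversion of $S$ induces an automorphism of $Z$ which exchanges $E_1$ with $E_2$ and $P_4$ with $P_{-4}$, and preserves $\Theta_0$. This takes care of $E_1$ and $P_{-4}$.

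(2) As $S_1/E_1=S$, the neighbors of $E_1$ are the sections not passing through $p_1$. As $S_1/P_0=T_1$, and as $P_4$ and $\Theta_0$ meet $P_0$, the neighbors of $P_0$ are $E_1$, $P_{-1}$ and $P_2$. The automorphisms $n\mapsto n+3$ and $n\mapsto2-n$ of $S$ fix $p_1$, so they lift to $S_1$. They generate a group which preserves $E_1$ and is transitive on the curves $P_n$ with $n\not\equiv1\bmod3$.

(3) As $S_2/E_2=S_1$, it follows from (2) that the neighbors of $E_2$ are $E_1$ and the curves $P_n$ with $n\equiv0\bmod3$. The inversion gives the neighbors of $E_1$. As $S_2/P_0=Z$, and as $\Theta_0$ and $P_{\pm4}$ meet $P_0$, it follows from (1) that the neighbors of $P_0$ are $E_1$ and $E_2$. The translation by $P_3$ lifts to $S_2$, so the same holds for every $P_n$ with $n\equiv0\bmod3$.
\end{proof}

\noindent
{\it Proof of Theorem \ref{main13}.} It is clear that $\rho(X)=13$ and that $D$ is a smooth anticanonical curve on $X$. We have $X/E_0=S_2$. By Lemma \ref{lem52} (3), all $(-1)$-curves on $S_2$ other than $E_1$ and $E_2$ pass through $p_0$. So the neighbors of $E_0$ are $E_1$ and $E_2$. The translation by $P$ permutes $p_0$, $p_1$, $p_2$ cyclically, so it lifts to an automorphism $f$ of $X$ which permutes $E_0$, $E_1$, $E_2$ cyclically. Hence $\{E_0,E_1,E_2\}$ contains all neighbors of its members, and it is equal to $\sE(X)$ by Theorem \ref{main11}. This proves (1).

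By Lemma \ref{lem41} (1), every $P_n$ is a $(-2)$-curve on $X$. These curves have distinct classes, and $f(P_n)=P_{n+1}$. So $f$ has infinite order in $\Aut(X)^*$. This proves (2). \qed

\section{Proof of Theorem \ref{main14}}\label{sect6}

Let $X_{14}$ be the blow-up of $S$ at the four points $q_0,\dots,q_3$ of Lemma \ref{lem41} (2), and let $\Theta_i'$ be the strict transform of $\Theta_i$. The points $q_i$ lie on sections, so they are smooth points of the fiber. Hence
$$D_{14}:=\Theta_0'+\Theta_1'+\Theta_2'+\Theta_3'+2(R_1+R_2+R_3+R_4)$$
is an anticanonical divisor on $X_{14}$. Its components are $(-3)$-curves and $(-2)$-curves. The strict transform of every $P_n$ is a $(-2)$-curve disjoint from $D_{14}$.

\begin{proposition}\label{prop61}
The only $(-1)$-curves on $X_{14}$ are the four exceptional curves of $X_{14}\to S$.
\end{proposition}

\begin{proof}
We first write down the intersection form of $S$ on the classes that we need. The space $(F^\perp/\Z F)_\Q$ is the orthogonal sum of the span of the fiber components and a line, and the projection to this line defines the height pairing \cite{Sh90}. So there is a linear form $\eta$ on $F^\perp\otimes\Q$, with $\eta(P_n-P_0)=n/2$, such that $-z^2-\eta(z)^2$ is a quadratic form in the intersection numbers of $z$ with the fiber components. If $z\cdot F=0$ and $z\cdot R_k=0$ for all $k$, then with $z_i:=z\cdot\Theta_i$ we have
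\begin{equation}\label{norm}
-z^2=\eta(z)^2+\frac12\sum_{i=0}^3z_i^2+\frac34(z_1+z_3)^2.
\end{equation}
Indeed, a quadratic form on $\{\sum z_i=0\}\subset\Q^4$ is determined by its values at the differences of two standard basis vectors. So it is enough to check \eqref{norm} for $z=P_i-P_j$ with $0\le j<i\le3$, where it follows from \eqref{inter}.

\medskip

Suppose that $C$ is a $(-1)$-curve on $X_{14}$ whose image in $S$ is a curve. Let $c$ be the class of the image and let $m_i$ be its multiplicity at $q_i$. The curve $C$ is not a component of $D_{14}$, and $C\cdot D_{14}=1$. Hence $c\cdot R_k=0$ for all $k$, and among the four numbers $C\cdot\Theta_i'=c\cdot\Theta_i-m_i$, one is $1$ and the others are $0$. Set
$$N:=c\cdot F=1+\sum_im_i,\qquad d_i:=\frac{c\cdot\Theta_i}N,\qquad\sigma:=\sum_id_i^2,\qquad b:=d_1+d_3,$$
with the indices of $m$ and $d$ read modulo $4$. Then $d_i\ge0$, $\sum_id_i=1$ and $\sum_i(Nd_i-m_i)^2=1$.

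We have $c^2=\sum_im_i^2-1$. Since $C$ is not the strict transform of $P_n$, we also have $c\cdot P_n\ge m_n$. Therefore
\begin{equation}\label{ineq}
-(c-NP_n)^2\ge1-\sum_im_i^2+2Nm_n+N^2
\end{equation}
for all $n$. Set $u:=\eta(c/N-P_0)$ and $s_n:=(u-n/2)^2$, and choose $k\in\Z$ with $k/2\le u\le(k+1)/2$. In what follows, $n$ runs over $k-1,k,k+1,k+2$.

We multiply \eqref{ineq} by $d_n$ and sum over $n$. The right hand side becomes
$$1+N^2+N^2\sigma-\sum_i(Nd_i-m_i)^2=N^2(1+\sigma).$$
By \eqref{norm} applied to $z=c/N-P_n$, the left hand side becomes
$$N^2\Big(\sum_nd_ns_n+\frac12(1-\sigma)+\frac34b(1-b)\Big).$$
Hence
\begin{equation}\label{last}
\frac12+\frac32\sigma\le\sum_nd_ns_n+\frac34b(1-b).
\end{equation}
Now $\frac34b(1-b)\le\frac3{16}$ and $d_ns_n\le\frac32d_n^2+\frac16s_n^2$. The function $\sum_ns_n^2$ of $u$ is convex and takes the value $\frac98$ at both ends of $[k/2,(k+1)/2]$. So the right hand side of \eqref{last} is at most
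$$\frac32\sigma+\frac16\cdot\frac98+\frac3{16}=\frac32\sigma+\frac38,$$
a contradiction.
\end{proof}

\noindent
{\it Proof of Theorem \ref{main14}.} Let $X_{15}$ be the blow-up of $X_{14}$ at $R_1\cap R_2$. For $\rho\ge15$, let $X_{\rho+1}$ be the blow-up of $X_\rho$ at the point where the last exceptional curve meets the strict transform of $R_1$. Then $\rho(X_\rho)=\rho$. If we blow up a transversal intersection point of two components of an anticanonical divisor, with multiplicities $a,a'\ge2$, then the new surface has an anticanonical divisor in which the exceptional curve has multiplicity $a+a'-1\ge2$. So $X_\rho$ has an effective anticanonical divisor $D_\rho$ in which every curve contracted by $X_\rho\to X_{14}$ has multiplicity at least $2$.

Let $C$ be a $(-1)$-curve on $X_\rho$ which is not a component of $D_\rho$. As $C\cdot D_\rho=1$, it is disjoint from all the contracted curves. Hence it maps isomorphically to a $(-1)$-curve on $X_{14}$. By Proposition \ref{prop61}, the set $\sE(X_\rho)$ is finite.

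The strict transforms of the sections $P_n$ remain $(-2)$-curves on $X_\rho$. The translation by $P_4$ fixes each $q_i$ and preserves each component of the fiber over $t=0$. So it lifts successively to $X_{14},X_{15},\dots,X_\rho$. The lift sends $P_n$ to $P_{n+4}$, and thus has infinite order in $\Aut(X_\rho)^*$. This proves Theorem \ref{main14}. \qed

\end{document}
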